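\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\iv}{^{-1}}
\newcommand{\ccc}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}

\title{Non-simply connected asymptotic cones\\ via a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ol'shanskii and Sapir found a group with a cubic isoperimetric
function, a linear isodiametric function and no simply connected
asymptotic cones. We give a short proof of their theorem by mapping
each cone to the punctured plane.
\end{abstract}

\section{Introduction}

Let $G$ be a group given by a finite presentation. A function $f$ is
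\emph{isoperimetric} (resp.\ \emph{isodiametric}) for this
presentation if each word of length $n$ representing $1$ labels the
boundary of a van Kampen diagram whose area (resp.\ diameter) is at
most $f(n)$. A change of the finite presentation affects neither the
existence of a cubic isoperimetric function nor that of a linear
isodiametric function. For these facts, and for the equivalent
definitions by products of conjugates of relators, see
\cite{Gersten}.

Write $|g|_G$ for the word length of $g\in G$, and put
$\dist(g,g')=|g\iv g'|_G$. Fix a non-principal ultrafilter $\omega$
on $\mathbb N$ and a sequence $d=(d_m)$ of positive numbers tending
to infinity. The sequences $(g_m)$ in $G$ with $|g_m|_G/d_m$ bounded
carry the pseudometric
$$\dist\bigl((g_m),(g'_m)\bigr)=\lim\nolimits_\omega
\frac{\dist(g_m,g'_m)}{d_m}.$$
The associated metric space is the \emph{asymptotic cone}
$\Con_\omega(G,d)$.

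By a theorem of Gromov \cite{Gromov}, simple connectivity of all the
cones forces a polynomial isoperimetric function and a linear
isodiametric function. In the other direction, a quadratic
isoperimetric function makes every cone simply connected (Papasoglu
\cite{Papasoglu}). A polynomial one does not, as the examples of
Bridson \cite{Bridson} and of Sapir, Birget and Rips \cite{SBR} show,
but those groups have no linear isodiametric function. Ol'shanskii
and Sapir \cite{OS} showed that even the two conditions together are
insufficient. Their example is
$$G=\la\theta_1,\theta_2,a,k\mid \theta_i\iv a\theta_i=a,\
\theta_i\iv k\theta_i=ka,\ i=1,2\ra .$$

\begin{theorem}[Ol'shanskii--Sapir \cite{OS}]\label{main}
For this group $G$ there are a cubic isoperimetric function and a
linear isodiametric function, and $\Con_\omega(G,d)$ fails to be
simply connected for every choice of $\omega$ and $d$.
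\end{theorem}

The proof in \cite{OS} first excludes five kinds of annuli from
reduced diagrams. It then passes from the cone to diagrams by
Gromov's loop division property, and reaches a contradiction by
cutting a diagram along bands. Gasperin \cite{Gasperin} follows the
same route for other groups. We know of no other proof for $G$.

Our proof needs none of these three steps. The two upper bounds come
from a single rewriting procedure. The statement about cones rests on
the observation that multiplication by a generator increases the
largest exponent of $a$ in the normal form by at most one. This leads
to an explicit continuous map from the cone to
$\mathbb R^2\setminus\{0\}$, and to a loop whose image winds once
around the origin.

\begin{rk}
The loop that we use, and the idea of cutting the word $(ka^n)^n$
into few pieces so that some block $a^n$ survives, are taken from
\cite{OS}. Lemma \ref{power} is a version of an estimate proved there
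with bands. Lemma \ref{fill} is the familiar argument with
$\theta$-bands, also used there, except that we build a diagram
instead of analysing a given one.

Kent \cite{Kent} studied fundamental groups of cones of HNN
extensions and amalgams through the way the limits of edge groups
separate the cone. Jarnevic \cite{Jarnevic} characterized
connectedness of the limit of a subgroup by means of chains with
short steps. Both ideas appear in our final argument. The passage
from a disconnected separating set to an essential map is the
classical device from the theory of unicoherence. No result of these
papers is used below.
\end{rk}

\section{Proof}

Let $F$ and $\Theta$ be the free groups with bases $\{a,k\}$ and
$\{\theta_1,\theta_2\}$. The presentation of $G$ is that of the
semidirect product $\Theta\ltimes F$ in which both $\theta_i$ act by
the automorphism $\varphi\colon a\mapsto a,\ k\mapsto ka$. So every
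element of $G$ has a unique \emph{normal form} $uw$, where
$u\in\Theta$ and $w\in F$ are reduced words. For $e=\pm1$ we have
$\varphi^e(k)=ka^e$ and
\begin{equation}\label{mult}
uw\cdot\theta_i^e=u\theta_i^e\cdot\varphi^e(w).
\end{equation}
The number of letters in a word $W$ is denoted by $|W|$.

\begin{lemma}\label{fill}
There are a cubic isoperimetric function and a linear isodiametric
function for $G$.
\end{lemma}

\begin{proof}
Add the consequences $\theta_ik\theta_i\iv=ka\iv$ to the
presentation, so that each of the equalities
$\theta_i^{-e}a\theta_i^e=a$ and $\theta_i^{-e}k\theta_i^e=ka^e$ is
given by one cell.

Let $W_0$ be a word of length $n$ representing $1$. We define words
$W_1,W_2,\dots$, all representing $1$. If $W_j$ contains
$\theta$-letters, then, since its image in $\Theta$ is trivial, it
has a subword $\theta_i^{-e}V\theta_i^e$ where $V$ is a word in $a,k$.
To get $W_{j+1}$, replace this subword by the word $V'$ obtained from
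$V$ by the substitution $k^{\pm1}\mapsto(ka^e)^{\pm1}$, making no
cancellations. After $s\le n/2$ steps we reach a word $W_s$ in $a,k$,
which must be freely trivial. The number of $k$-letters never
changes, so each step adds at most $n$ letters. Hence $|W_j|\le sn$
for $j<s$.

Now build diagrams $\Delta_j$ with boundary labels $W_j$, starting
from a tree $\Delta_s$. To obtain $\Delta_j$, attach to
$\Delta_{j+1}$, along the boundary path labeled $V'$, a row of $|V|$
cells whose other three sides read $\theta_i^{-e}V\theta_i^e$ (a
single $\theta_i$-edge if $V$ is empty). The area of $\Delta_0$ is at
most $s\cdot sn\le n^3/4$.

Each attached cell has at most five edges, one of them on
$\partial\Delta_j$. So every vertex of $\partial\Delta_{j+1}$ is
within distance $2$ of $\partial\Delta_j$. Every vertex of $\Delta_0$
lies on some $\partial\Delta_j$, hence within distance $2s\le n$ of
$\partial\Delta_0$. Thus $\Delta_0$ has diameter at most $3n$.
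\end{proof}

\begin{lemma}\label{power}
If a reduced word $w\in F$ contains $a^n$ as a subword, then
$|w|_G\ge n$.
\end{lemma}

\begin{proof}
For an element $g$ with normal form
$$u\cdot a^{m_0}k^{\pm1}a^{m_1}\cdots k^{\pm1}a^{m_s}\qquad
(m_j\in\mathbb Z),$$
put $\mu(g)=\max_j|m_j|$. Since $\mu(1)=0$, it suffices to check that
right multiplication by a generator or its inverse increases $\mu$ by
at most $1$.

This is clear for $a^{\pm1}$ and $k^{\pm1}$, which append or delete
one letter. By (\ref{mult}), multiplication by $\theta_i^e$ applies
$\varphi^e$ to the $F$-part. This adds $e$ to $m_j$ if $a^{m_j}$ is
preceded by $k$, and subtracts $e$ if it is followed by $k\iv$. The
exponents in subwords $ka^{m_j}k\iv$ and $k\iv a^{m_j}k$ therefore
stay the same, so no $k$-letters cancel, and each $m_j$ changes by at
most $1$.
\end{proof}

\begin{lemma}\label{chain}
If $(ka^n)^n=w_1\cdots w_r$, where $w_j\in F$ and $|w_j|_G<n$ for all
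$j$, then $r>n$.
\end{lemma}

\begin{proof}
Write the $w_j$ as reduced words and freely reduce their product.
This splits the word $(ka^n)^n$ into $r$ pieces, the $j$-th being a
possibly empty subword of $w_j$. By Lemma \ref{power}, no piece
contains $a^n$. So each of the $n$ blocks $a^n$ has one of the $r-1$
division points in its interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{fill}, we only have to find a non-contractible
loop in an arbitrary cone $\ccc=\Con_\omega(G,d)$.

For $g$ with normal form $uw$, let $h(g)=|u|$ if $u$ begins with
$\theta_1\iv$, and $h(g)=-|u|$ otherwise. Right multiplication by a
generator appends or deletes at most one letter of $u$, so $h$ is
$1$-Lipschitz. It induces a $1$-Lipschitz function
$$H\colon\ccc\to\mathbb R,\qquad
H\bigl((g_m)\bigr)=\lim\nolimits_\omega h(g_m)/d_m .$$
Let $Z=H\iv(0)$. The element $gu\iv$ lies in $F$ and is at distance
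at most $|h(g)|$ from $g$. Hence every point of $Z$ is represented by
a sequence of elements of $F$.

Put $n_m=\lceil d_m\rceil$. For both $i=1$ and $i=2$ we have
$$b_m:=(ka^{n_m})^{n_m}=\theta_i^{-n_m}k^{n_m}\theta_i^{n_m}.$$
For $0\le t\le3$, let $p_i(t)\in\ccc$ be represented by the prefixes
of length $\lfloor tn_m\rfloor$ of the words on the right. Then $p_1$
and $p_2$ are $1$-Lipschitz paths from $o=(1)$ to $b=(b_m)$, and
$o,b\in Z$. The $\Theta$-part of each prefix is a non-positive power
of $\theta_i$, so
\begin{equation}\label{sides}
H\ge0\ \text{ on }p_1,\qquad H\le0\ \text{ on }p_2 .
\end{equation}

Let $A$ be the set of points that can be reached from $o$ by a finite
chain of points of $Z$ with consecutive distances less than $1$. By
this definition, $\dist(x,A)\ge1$ for all $x\in Z\setminus A$.

We claim that $b\notin A$. Otherwise take such a chain
$o=x_0,\dots,x_r=b$, and represent each $x_j$ by a sequence
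$(x_{j,m})$ in $F$, with $x_{0,m}=1$ and $x_{r,m}=b_m$. For
$\omega$-almost all $m$, the $r$ elements $x_{j-1,m}\iv x_{j,m}\in F$
have length less than $n_m$ in $G$, and their product is $b_m$. Lemma
\ref{chain} gives $r>n_m$ for these $m$. This is impossible since
$n_m\to\infty$.

Consider the continuous map
$$\Phi\colon\ccc\to\mathbb R^2,\qquad
\Phi(x)=\bigl(\dist(x,A)-\tfrac12,\ H(x)\bigr).$$
It misses the origin, because on $Z$ the distance to $A$ is either
$0$ or at least $1$. The point $\Phi(o)$ lies on the negative
horizontal half-axis and, by the claim, $\Phi(b)$ lies on the
positive one. By (\ref{sides}), $\Phi\circ p_1$ joins these points in
the closed upper half-plane, and $\Phi\circ p_2$ joins them in the
closed lower half-plane. So the image of the loop $p_1p_2\iv$ winds
once around the origin, and this loop is not contractible in $\ccc$.
\end{proof}

\end{document}
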